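\documentclass[12pt, reqno]{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{T_{\mathbb C}}
\newcommand{\Fl}{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title{The GKM correspondence for fibrations\\ of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

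\begin{abstract}
We prove that every signed fibration of the GKM graph of a compact K\"ahler manifold is induced by a unique equivariant holomorphic submersion. This holds in all dimensions and for tori of any rank, and neither the base graph nor the fiber graphs are assumed to be realizable. In particular, a K\"ahler manifold whose graph is a product is itself a product, and one whose graph is a bundle with full flag fibers is a holomorphic flag bundle. As an application, we solve the K\"ahler realization problem for GKM fiber bundles with full flag fibers over Delzant polygons. The answer is a combinatorial condition on a word in the Weyl group which refines the twist automorphism.
\end{abstract}

\section{Introduction}

Whether a toric manifold fibers over another one can be read off from its polytope. For GKM manifolds \cite{GKM} the polytope is replaced by a labeled graph, and Guillemin, Sabatini and Zara \cite{GZ,GSZ} developed a theory of fibrations of such graphs. It is much less clear what these fibrations mean geometrically, because a GKM graph does not even determine the homotopy type of a simply connected manifold \cite{GKZrigid}.

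Goertsches, Konstantis and Zoller \cite{GKZ} showed that equivariant fiber bundles of GKM manifolds induce fibrations of graphs, and they realized the fiberwise signed fibrations in dimension $6$ by $\C P^1$-bundles. Together with Wardenski \cite{GKWZ}, they studied bundles of graphs over polygons whose fiber is the graph of a full flag manifold, and found that such a bundle comes from a bundle of manifolds exactly if its twist automorphism lies in the Weyl group. These results concern spaces which are known to be bundles or are constructed as such. They lead to two further questions:
\begin{enumerate}[label=$(\roman*)$]
\item If the graph of a given GKM manifold fibers, does the manifold fiber?
\item Which bundles of GKM graphs are realized by K\"ahler manifolds?
\end{enumerate}
The second question is motivated by Tolman's Hamiltonian action without invariant K\"ahler structure \cite{Tolman}, whose graph fibers over a triangle.

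Our main result answers $(i)$ for all K\"ahler manifolds (cf.\ Theorem \ref{thm:main}).

\begin{theorem}\label{thm:intro1}
Let $X$ be a compact K\"ahler manifold with a holomorphic GKM action, and let $\pi\colon\Gamma\to B$ be a signed fibration of its GKM graph. Then $B$ is the graph of a K\"ahler GKM manifold $Y$, and $\pi$ is induced by an equivariant holomorphic submersion $X\to Y$. In this way, the signed fibrations of $\Gamma$ correspond bijectively to the equivariant holomorphic submersions from $X$ with connected fibers.
\end{theorem}

Thus the base and all fibers of a fibration of a K\"ahler graph are again K\"ahler graphs, and every product decomposition of $\Gamma$ comes from a product decomposition of $X$ (Corollary \ref{cor:product}). We also show that $\pi$ is a bundle with full flag fibers if and only if $X\to Y$ is a locally trivial bundle of full flag manifolds (Theorem \ref{thm:flag}).

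This allows us to answer $(ii)$ for flag bundles over Delzant polygons, and we may even allow the fiber labels to be restricted to a smaller torus. To such a bundle we associate a word $s_1\cdots s_N$ in simple reflections, which records the walls that are crossed during one turn around the polygon. We say that the word \emph{folds} if it can be made to multiply to $1$ by reading it from left to right and skipping some of those letters which would shorten the product obtained so far (cf.\ Theorem \ref{thm:polygon}).

\begin{theorem}\label{thm:intro2}
Let $\Gamma\to B$ be a signed bundle with full flag fibers over the graph of a Delzant polygon. Then $\Gamma$ is the signed graph of a K\"ahler GKM manifold if and only if the twist automorphism lies in the Weyl group and the associated word folds.
\end{theorem}

The first of these two conditions already gives a Hamiltonian realization, and every word occurs (Example \ref{ex:words}). So each word that does not fold yields a Hamiltonian action without a compatible invariant K\"ahler structure. The graph of Tolman's example corresponds to a word with one letter.

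Let us indicate the proof of Theorem \ref{thm:intro1}. Averaging the moment map over the fibers of $\pi$ gives a nef class which vanishes exactly on the vertical edges. The fibers need not be Fano, so the contraction theorem of Mori theory does not apply to it. Instead, we find one smooth fiber over an extremal vertex of $B$ and deform rational curves out of it. This gives a rational fibration. The graph bounds the dimension of all limits of its fibers, and an integrality property of the Todd genus forces their multiplicities to be one.

We use several ideas from earlier work. Invariant curves and equivariant multiplicities are classical tools for detecting smoothness, see \cite{Brion} and the references there. The rational fibration is Campana's quotient \cite{Campana}, and the problem of extending such quotients to morphisms is studied under different hypotheses in \cite{BCD}. We recognize flag manifolds by the theorem of \cite{OSWW}, as was done for Fano families in \cite{WW}. Once a realization is known to be a flag bundle, its description by transition functions is an instance of the theory of toric principal bundles \cite{BDP,KM}. A different problem of recovering a variety's geometry from its graph, that of recognizing toric varieties, was recently treated in \cite{DW}.

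Section \ref{sec:prelim} collects the facts we need. Theorem \ref{thm:intro1} is proved in Section \ref{sec:main}. Section \ref{sec:flag} deals with locally trivial bundles and with flag fibers, Section \ref{sec:real} contains the proof of Theorem \ref{thm:intro2}, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{K\"ahler GKM manifolds}

Let $T$ be a compact torus with complexification $\TT$ and weight lattice $\Lambda$. A \emph{labeled graph} is a finite connected regular graph without loops, together with labels $\alpha(e)\in\Lambda$ on its oriented edges such that $\alpha(\bar e)=-\alpha(e)$. We write $i(e)$ and $t(e)$ for the initial and terminal vertex of $e$. A labeled graph is a \emph{signed GKM graph} if the labels at each vertex are pairwise linearly independent and, for each edge $e$, the multisets of labels at $i(e)$ and $t(e)$ agree modulo $\Z\alpha(e)$.

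A \emph{K\"ahler GKM manifold} is a compact connected K\"ahler manifold $X$ with a holomorphic $T$-action whose fixed point set is finite and nonempty, and whose isotropy weights at each fixed point are pairwise linearly independent. The action need not be effective. Dimensions are complex from now on.

By \cite{CL} we have $H^{p,q}(X)=0$ for $p\ne q$. Hence $X$ is projective and the action extends to an algebraic action of $\TT$, to which the word \emph{invariant} will refer. There are finitely many invariant irreducible curves. They are smooth and rational, and form the edges of a signed GKM graph $\Gamma$, where $\alpha(e)$ is the weight of the tangent line of $e$ at $i(e)$. We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item Every nonempty projective $\TT$-variety has a fixed point. So an open invariant condition which holds at all fixed points holds everywhere.
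\item Call a cocharacter $\xi$ \emph{generic} if it pairs nontrivially with all labels. Then $\xi$ has the same fixed points as $T$. The cell $X_v^-=\{x\mid \lim_{s\to\infty}\xi(s)x=v\}$ is a locally closed affine space, whose tangent space at $v$ is the sum of the weight spaces that are negative on $\xi$. Exactly one vertex has only positive labels, and $X$ is rational, hence simply connected \cite{BB}.
\item A function $f\colon V(\Gamma)\to\Lambda\otimes\R$ with $f(t(e))-f(i(e))=c_e\alpha(e)$ for all $e$ defines a class in $H^2(X;\R)$ of degree $c_e$ on $e$, and every class arises in this way \cite{GKM}. If the orbit map $s\mapsto\xi(s)x$ has limits $v$ at $0$ and $w$ at $\infty$, then this class has degree $\langle f(w)-f(v),\xi\rangle$ on it.
\end{enumerate}
We fix an ample class $\omega$ and a corresponding function $\mu$ as in (c). For $\mu$, all $c_e$ are positive.

\subsection{Signed fibrations}

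\begin{defn}\label{def:fib}
Let $\Gamma$ be a signed GKM graph and $B$ a labeled graph. Given a map $\pi\colon V(\Gamma)\to V(B)$, we call an edge of $\Gamma$ \emph{vertical} if its endpoints have the same image, and \emph{horizontal} otherwise. A \emph{signed fibration} is such a map together with a map from horizontal edges to edges of $B$ which respects endpoints, reversal and labels, and which sends the horizontal edges at each vertex $v$ bijectively to the edges at $\pi(v)$.
\end{defn}

The GKM fibrations of \cite{GSZ} and the signed GKM fibrations of \cite{GKZ} are of this kind. We will not need their additional conditions on connections. The \emph{fiber} $\Gamma_b$ consists of the vertices over $b$ and the vertical edges between them; it is not assumed to be connected. Lifting an edge from $b$ to $b'$ gives a bijection $V(\Gamma_b)\to V(\Gamma_{b'})$, called \emph{horizontal transport}.

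\subsection{Cycles and rational curves}

The effective cycles on $X$ of fixed dimension and bounded degree form a projective $\TT$-variety, the Chow variety \cite[I.3]{Kollar}. Convergence of cycles implies Hausdorff convergence of their supports, and it preserves homology classes and local intersection numbers \cite{BM}. In particular, connectedness is a closed condition. By (a), every curve in $X$ is homologous to a nonnegative combination of edges.

\begin{theorem}[{\cite{Campana}, \cite[IV.4.16]{Kollar}}]\label{thm:campana}
Let $X$ be a projective manifold and $\mathcal V$ a closed irreducible family of connected $1$-cycles covering $X$. Call two points equivalent if they are joined by a chain of members of $\mathcal V$. Then there are a dense open set $X^0\subset X$ and a proper morphism $X^0\to Y^0$ whose fibers are equivalence classes. Any two points of such a fiber are joined by a chain of length at most $2^{\dim X}$.
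\end{theorem}

A rationally chain connected projective manifold $Z$ satisfies $\chi(\mathcal O_Z)=1$, and if $\dim Z>0$ it admits a map $f\colon\PP^1\to Z$ with $f^*TZ$ ample \cite[IV.3]{Kollar}. Finally, the dimension of $\Hom(\PP^1,X)$ at a map $f$ is at least $\chi(f^*TX)$ \cite[II.1]{Kollar}.

\section{From graphs to holomorphic fibrations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a K\"ahler GKM manifold with graph $\Gamma$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\varphi\colon X\to Y$ is a surjective equivariant holomorphic submersion with connected fibers, then $Y$ is a K\"ahler GKM manifold and $\varphi$ induces a signed fibration of graphs.
\item Every signed fibration $\pi\colon \Gamma\to B$ is induced by such a map $\varphi$, which is unique up to isomorphism of $Y$. The fiber of $\varphi$ over $b\in V(B)$ has graph $\Gamma_b$.
\end{enumerate}
\end{theorem}

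Part $(i)$ is the easy direction, and its smooth version is in \cite{GKZ}.

\begin{rem}
The signs are essential in $(ii)$. The twistor fibration $\C P^3\to S^4$ is $T^2$-equivariant and induces a fibration of unsigned GKM graphs, but its base is not K\"ahler. Our proof also depends on the complex structure, and we make no claim about general Hamiltonian GKM manifolds.
\end{rem}

We prepare the proof of $(ii)$ with four lemmas. Let $d$ be the valence of $B$ and $k=\dim X-d$. Each vertex $v$ has an invariant affine neighborhood, on which we choose eigenfunctions $x_1,\dots,x_k,y_1,\dots,y_d$ that are local coordinates centered at $v$. Here the $x_j$ are dual to the vertical weight spaces and the $y_j$ to the horizontal ones. We put
\[
S_v=\{x_1=\dots=x_k=0\}.
\]
This set is invariant and smooth at $v$, and its tangent space there is horizontal.

\begin{lemma}\label{lem:mult}
Let $C$ be a connected component of a fiber $\Gamma_b$.
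\begin{enumerate}[label=(\alph*)]
\item If all fixed points of a closed invariant set $Z\subset X$ lie in $C$, then each of these points $v$ is isolated in $Z\cap S_v$, and $\dim Z\le k$.
\item Let $Z\neq0$ be an invariant effective $k$-cycle whose support is as in (a). Then the intersection multiplicity of $Z$ and $S_v$ at $v$ is the same number $m\geq 1$ for all vertices $v$ of $C$, and
\[
\int_Z\td(X)\in m\Z .
\]
If $m=1$, then $Z$ is reduced and smooth, and its tangent spaces at the vertices of $C$ are vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z\cap S_v$ has an irreducible component of positive dimension through $v$. This component is invariant. If its dimension is at least $2$, we intersect it with the zero set of a coordinate function which does not vanish on it identically, and pass to a component through $v$. Repeating this, we arrive at an invariant curve through $v$ in $Z\cap S_v$. Its closure is a horizontal edge contained in $Z$, whose other endpoint is not in $C$. This is a contradiction. So $v$ is isolated in $Z\cap S_v$, and $\dim_vZ\le k$. As every component of $Z$ contains a fixed point, (a) follows.

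For (b), let $m_v$ be the multiplicity at $v$, which is zero if and only if $v\notin Z$. In the equivariant cohomology of an invariant neighborhood of $v$ we have $[Z][S_v]=m_v[v]$. The restriction of $[S_v]$ to $v$ is the product of the vertical labels, and that of $[v]$ is the product of all labels. Therefore
\begin{equation}\label{eq:restr}
[Z]|_v=m_v\,h_1\cdots h_d\qquad (v\in C),
\end{equation}
where $h_1,\dots,h_d$ are the labels of $B$ at $b$. If $e$ is a vertical edge from $v$ to $w$, then $\alpha(e)$ divides $[Z]|_v-[Z]|_w$ and is not proportional to any $h_j$. Hence $m_v=m_w$, and $m_v$ is a positive constant $m$ on $C$. If $m=1$, then at every $v\in C$ the cycle $Z$ is reduced, smooth and transverse to $S_v$ \cite[Proposition 8.2]{Fulton}. So it is reduced and smooth everywhere, and $T_vZ$ is the unique invariant complement of $T_vS_v$.

By \eqref{eq:restr} and the localization formula, the equivariant integral of $[Z]\td(X)$ equals
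\[
m\,\tau\prod_{j=1}^d\frac{h_j}{1-\exp(-h_j)},\qquad\text{where}\quad
\tau=\sum_{v\in C}\ \prod_{\substack{i(e)=v\\ e\text{ vertical}}}\frac1{1-\exp(-\alpha(e))}.
\]
The ordinary integral is the constant term, so it suffices to show that the rational function $\tau$ on $\TT$ is an integer constant. We use the usual cancellation of poles, cf.\ \cite{GZ2}.

Let $K$ be an irreducible hypersurface of $\TT$. By pairwise independence, the summand of $v$ has a pole along $K$ only if $\exp(\alpha(e))=1$ on $K$ for exactly one vertical edge $e$ at $v$. These edges match the summands with a pole in pairs. With $\alpha=\alpha(e)$ and $w=t(e)$, the sum of such a pair has the form
\[
\frac{f_v}{1-\exp(-\alpha)}+\frac{f_w}{1-\exp(\alpha)}=\frac{f_v-\exp(-\alpha)f_w}{1-\exp(-\alpha)} .
\]
The labels at $v$ and $w$ agree modulo $\Z\alpha$, and the horizontal ones are equal. So the vertical ones agree modulo $\Z\alpha$ as well. Thus $f_v=f_w$ on $K$, and the pole cancels. It follows that $\tau$ is regular on $\TT$. Along a generic cocharacter, it is a Laurent polynomial each of whose summands tends to $0$ or $1$ at both ends. It is therefore constant and integral along every generic cocharacter, and hence on $\TT$.
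\end{proof}

Define $\ell(b)=\sum_{\pi(v)=b}\mu(v)$. Since horizontal transport is bijective and lifts have the same label as their image, $\ell(t(e))-\ell(i(e))$ is a positive multiple of $\alpha(e)$ for each edge $e$ of $B$. Hence $\ell\circ\pi$ defines a class $\eta\in H^2(X;\R)$ which is zero on vertical edges and positive on horizontal edges. In particular, $\eta$ is nonnegative on all curves.

We call a connected effective $1$-cycle \emph{null} if $\eta$ vanishes on it. For $D>0$, let $R_D\subset X\times X$ consist of the diagonal and of all pairs of points which lie on a common null cycle of degree at most $D$. This set is Zariski closed and invariant under the diagonal action. We write $R_D(x)=\{y\mid (x,y)\in R_D\}$.

\begin{lemma}\label{lem:null}
If $v,w$ are fixed points with $(v,w)\in R_D$, then they are joined by a path of vertical edges. Moreover, $\dim R_D(x)\le k$ for all $x\in X$.
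\end{lemma}

\begin{proof}
Let $v\ne w$. The null cycles of degree at most $D$ through $v$ and $w$ form a nonempty projective $\TT$-variety, so one of them is invariant. It is a connected sum of edges on which $\eta$ vanishes, and these are vertical.

By Lemma \ref{lem:mult}(a), we now have $\dim R_D(v)\le k$ for all fixed points $v$. The condition $\dim R_D(x)\le k$ is open and invariant, so it holds for all $x$.
\end{proof}

\begin{lemma}\label{lem:fiber}
There is a vertex $b_0$ of $B$ such that $\Gamma_{b_0}$ is connected and is the graph of a smooth rational invariant subvariety $F\subset X$. The normal bundle of $F$ has degree zero on all curves, and every null cycle which meets $F$ is contained in $F$.
\end{lemma}

\begin{proof}
Choose a generic $\xi$, and let $b_0$ minimize $\langle\ell,\xi\rangle$. Then all horizontal labels over $b_0$ are positive on $\xi$. A vertex which minimizes $\langle\mu,\xi\rangle$ on a component of $\Gamma_{b_0}$ therefore has only positive labels. There is only one such vertex in $\Gamma$, so $\Gamma_{b_0}$ is connected.

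Let $v$ maximize $\langle\mu,\xi\rangle$ on $\Gamma_{b_0}$. The negative labels at $v$ are exactly the vertical ones. So the closure $F$ of $X_v^-$ is a rational variety of dimension $k$, which is smooth and transverse to $S_v$ at $v$. By the choice of $b_0$, the class $\eta$ has degree at most zero on the $\xi$-orbit of each $x\in X_v^-\setminus\{v\}$. Hence the closures of these orbits are null cycles through $v$. Their degrees are bounded, so $F\subset R_D(v)$ for some $D$. By Lemma \ref{lem:null}, the fixed points of $F$ lie in $\Gamma_{b_0}$. Lemma \ref{lem:mult} applies with $m=1$ and shows that $F$ is smooth with graph $\Gamma_{b_0}$. Its normal bundle has the same weights at all fixed points. It thus has degree zero on all edges, and hence on all curves.

Finally, let $x\in F$ and $(x,y)\in R_{D'}$ for some $D'$. Applying $\xi(s)$ and letting $s\to\infty$, we see from Lemma \ref{lem:null} that $y\in X_w^-$ for a vertex $w$ of $\Gamma_{b_0}$. All negative labels at $w$ are vertical. So the closed subset $F_w^-=F\cap X_w^-$ of the affine space $X_w^-$ has full dimension, and $y\in F$.
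\end{proof}

If $k=0$, Lemma \ref{lem:fiber} says that $\pi$ is an isomorphism. From now on let $k>0$.

\begin{lemma}\label{lem:general}
There are a dense open set $X^0\subset X$, a smooth proper morphism $X^0\to Y^0$ and a number $D$ such that every fiber $Z$ is connected of dimension $k$ and satisfies
\begin{equation}\label{eq:Z}
Z\times Z\subset R_D,\qquad \int_Z\td(X)=1.
\end{equation}
The closure $\mathcal Y$ of the set of these fibers in the Chow variety is invariant.
\end{lemma}

\begin{proof}
Choose $f\colon\PP^1\to F$ with $f^*TF$ ample. Since the normal bundle of $F$ has degree zero on $f$, there is an irreducible component $\mathcal M$ of $\Hom(\PP^1,X)$ through $f$ with
\[
\dim\mathcal M\ge\chi(f^*TX)=\chi(f^*TF)+d .
\]
The class $\eta$ vanishes on all curves in $F$, so all members of $\mathcal M$ define null cycles. Consider the map $\mathcal M\to X\times X$, $g\mapsto(g(0),g(\infty))$. By Lemma \ref{lem:fiber}, its fiber through $f$ consists of maps into $F$. The dimension of this fiber at $f$ is therefore at most $h^0(f^*TF(-2))=\chi(f^*TF)-2k$. So the image has dimension at least $2k+d=\dim X+k$. It is contained in some $R_{D_0}$, whose fibers over $X$ have dimension at most $k$. We conclude that the members of $\mathcal M$ pass through a general point of $X$, and that those through such a point sweep out a set of dimension $k$.

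Let $\mathcal V$ be the closure of $\{g_*[\PP^1]\mid g\in\mathcal M\}$. This is an invariant covering family of null cycles with rational components. Apply Theorem \ref{thm:campana} and put $D=2^{\dim X}D_0$. The fibers $Z$ satisfy $Z\times Z\subset R_D$, so a general fiber has dimension exactly $k$ by Lemma \ref{lem:null}. After shrinking $Y^0$, the morphism is smooth. Each fiber is then smooth and rationally chain connected, and has trivial normal bundle. Hence $\int_Z\td(X)=\chi(\mathcal O_Z)=1$. Since $\TT$ permutes the equivalence classes of $\mathcal V$, it preserves $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $(i)$, fiber integration of the $(k+1)$-st power of a K\"ahler form, where $k$ is the fiber dimension, gives a K\"ahler form on $Y$. Each fixed point $b$ of $Y$ has a fixed point $v$ above it, and $T_vX\cong\ker d\varphi_v\oplus T_bY$. So $Y$ is GKM. The edges tangent to $\ker d\varphi_v$ are the edges of the fiber, and the other edges at $v$ map to the edges at $b$ with the same labels.

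For $(ii)$, we first extend the map of Lemma \ref{lem:general} to $X$. By continuity, all cycles $Z\in\mathcal Y$ are connected and satisfy \eqref{eq:Z}, and the incidence variety
\[
\mathcal U=\{(Z,x)\in\mathcal Y\times X\mid x\in Z\}
\]
is the closure of its part over $Y^0$. Hence $\mathcal U$ is irreducible and $\mathcal U\to X$ is birational. This map is also finite. Indeed, the cycles through $x$ have a fixed degree and are supported on the finitely many $k$-dimensional components of $R_D(x)$. By Zariski's main theorem, $\mathcal U\cong X$. We obtain an equivariant morphism $\varphi\colon X\to Y$ to the normalization $Y$ of $\mathcal Y$. Since the cycles are connected, $Y\to\mathcal Y$ is bijective and the fibers of $\varphi$ are their supports.

Next we show that $\varphi$ is a submersion. Let $v$ be a fixed point, and let $C$ be the component of $\Gamma_{\pi(v)}$ containing it. The cycle $Z=\varphi(v)$ is invariant and lies in $R_D(v)$, so its fixed points lie in $C$. By \eqref{eq:Z} and Lemma \ref{lem:mult}(b), its multiplicity $m$ divides $1$. Thus $Z$ meets $S_v$ at $v$ with multiplicity one, and each nearby cycle meets $S_v$ in exactly one point near $v$. So $\varphi$ maps a neighborhood of $v$ in $S_v$ bijectively onto a neighborhood of $Z$ in $Y$. This map is biholomorphic because $Y$ is normal. Hence $Y$ is smooth at $\varphi(v)$ and $d\varphi_v$ is surjective. This is an open invariant condition on points of $X$, so it holds everywhere.

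By Lemma \ref{lem:mult}(b), the fiber of $\varphi$ through $v$ has graph $C$. All fibers have the same Euler characteristic, so $C$ has as many vertices as the connected graph $\Gamma_{b_0}$. By horizontal transport, so does $\Gamma_{\pi(v)}$. Therefore $C=\Gamma_{\pi(v)}$. This identifies the fixed points of $Y$ with the vertices of $B$, and by $(i)$ the fibration induced by $\varphi$ is $\pi$.

For uniqueness, suppose that $\varphi'\colon X\to Y'$ also induces $\pi$. The pullback of an ample class on $Y'$ is zero on vertical edges and positive on horizontal ones. So $\varphi'$ contracts a curve if and only if the curve is homologous to a sum of vertical edges. The same is true for $\varphi$. As their fibers are connected, the two maps have the same fibers.
\end{proof}

\begin{cor}\label{cor:product}
If the graph of a K\"ahler GKM manifold $X$ is a product $\Gamma_1\times\Gamma_2$ of labeled graphs, then $X$ is equivariantly biholomorphic to a product $X_1\times X_2$ of K\"ahler GKM manifolds with graphs $\Gamma_1$ and $\Gamma_2$.
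\end{cor}

\begin{proof}
The two projections are signed fibrations and give a map $X\to X_1\times X_2$. It is a local biholomorphism at the fixed points, hence everywhere. Its target is simply connected.
\end{proof}

\section{Holomorphic fiber bundles and flag fibers}\label{sec:flag}

\subsection{From holomorphic bundles to graphs}

For smooth equivariant bundles, horizontal transport need not be a morphism of graphs \cite[Example 3.3]{GKWZ}. We show that this cannot happen for holomorphic bundles. In this subsection, let $\varphi\colon X\to Y$ be as in Theorem \ref{thm:main}$(i)$ and holomorphically locally trivial, with fiber $F$. The following lemma is well known, cf.\ \cite{BDP}.

\begin{lemma}\label{lem:triv}
Let $V\subset Y$ be an invariant locally closed subvariety which is isomorphic to a representation with weights in an open half-space. Then there is an equivariant isomorphism $\varphi^{-1}(V)\cong V\times\varphi^{-1}(0)$ over $V$ which is the identity over $0$.
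\end{lemma}

\begin{proof}
Consider the pairs $(y,g)$, where $y\in V$ and $g\colon\varphi^{-1}(0)\to\varphi^{-1}(y)$ is an isomorphism preserving $\omega$. They form a principal bundle over $V$ under a linear algebraic group, and hence a smooth affine variety. The torus acts by $t(y,g)=(ty,tgt^{-1})$ and fixes $p=(0,\mathrm{id})$. Choose $\xi$ positive on $V$. By \cite{BB}, the set of points which tend to $p$ under $\xi(s)$ as $s\to0$ is equivariantly isomorphic to the positive part of the tangent space at $p$. This part contains a subrepresentation $V'$ which projects isomorphically to $T_0V$. The resulting equivariant map $V'\to V$ is an isomorphism near $0$. Since $\xi$ contracts both spaces, it is an isomorphism, and its inverse gives the trivialization.
\end{proof}

\begin{prop}\label{prop:transport}
For each edge $e$ of $Y$, from $b$ to $b'$, there are a GKM action of an algebraic torus $H$ on $F$ and homomorphisms $r,r'\colon\TT\to H$ which agree on $\ker\alpha(e)$, with the following property. The fibers over $b$ and $b'$ are isomorphic to $F$, with $\TT$ acting through $r$ and $r'$ respectively, in such a way that horizontal transport is the identity. In particular, horizontal transport is an isomorphism of graphs.
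\end{prop}

\begin{proof}
Apply Lemma \ref{lem:triv} to the two affine charts of $e\cong\PP^1$. We obtain homomorphisms $r,r'$ to the linear algebraic group $\Aut(F,\omega)$ and a transition function $\gamma$ with $\gamma(ty)=r'(t)\gamma(y)r(t)^{-1}$. Change the second trivialization by a constant so that $\gamma$ takes the value $1$. Then $r=r'$ on $S=\ker\alpha(e)$. The identity component $A$ of the centralizer of $r(S)$ contains the images of $r$, $r'$ and $\gamma$. After a further change by an element of $A$, the images of $r$ and $r'$ lie in a common maximal torus $H$ of $A$.

No vertical label is proportional to $\alpha(e)$, so $F^{r(S)}$ is finite. It is thus the fixed point set of $r$, of $r'$ and of the connected group $A$. Hence the horizontal lifts of $e$ are constant in both charts, and transport is the identity. Finally, $H$ commutes with $r$ and $r'$ and so preserves each of their finitely many invariant curves. All three actions therefore have the same edges.
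\end{proof}

\subsection{Flag fibers}

Let $G$ be a complex semisimple group of adjoint type, with maximal torus $H$, root system $\Delta$, Weyl group $W$ and full flag manifold $\Fl$. Then $\Aut(\Fl)=\Aut(G)$ and $H^1(\Fl,T\Fl)=0$ \cite{Demazure}. We identify an $H$-fixed point of $\Fl$ with its set of isotropy weights, which is a positive system $\Sigma\subset\Delta$. For each $\beta\in\Sigma$ there is an edge with label $\beta$ from $\Sigma$ to $s_\beta\Sigma$. Each $\psi\in\Aut(\Delta)$ has a representative $\dot\psi\in\Aut(G)$ normalizing $H$, which is unique up to $H$ and maps the fixed point $\Sigma$ to $\psi\Sigma$. The automorphisms of $\Fl$ which fix all $H$-fixed points are the elements of $H$.

A homomorphism $\rho\colon\Z\Delta\to\Lambda$ is \emph{admissible} if it maps any two linearly independent roots to linearly independent weights. It is dual to a homomorphism $r\colon\TT\to H$, which makes $\Fl$ a K\"ahler GKM manifold $\Fl(\rho)$. We denote its graph by $\Gamma(\rho)$.

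\begin{defn}\label{def:flag}
A signed fibration $\Gamma\to B$ is a \emph{flag bundle} of type $\Delta$ if there are label preserving identifications $\Gamma_b=\Gamma(\rho_b)$, with $\rho_b$ admissible, such that transport along each edge $e$ from $b$ to $b'$ is given by some $\psi_e\in\Aut(\Delta)$ with
\[
\rho_{b'}\circ\psi_e\equiv\rho_b \mod \Z\alpha(e).
\]
\end{defn}

Over a signed base, the fiberwise signed GKM fiber bundles with full flag fibers of \cite{GKWZ} are flag bundles in which all $\rho_b$ are injective.

\begin{theorem}\label{thm:flag}
In Theorem \ref{thm:main}, the fibration $\pi$ is a flag bundle of type $\Delta$ if and only if $\varphi$ is a holomorphically locally trivial bundle with fiber $\Fl$.
\end{theorem}

\begin{lemma}\label{lem:rigid}
Let $F$ be a K\"ahler GKM manifold with graph $\Gamma(\rho)$. Then there is an equivariant biholomorphism $F\cong\Fl(\rho)$ which is the identity on vertices.
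\end{lemma}

\begin{proof}
Fix a vertex $\Sigma$, with simple roots $\beta_j$. We say that the edge from $w\Sigma$ to $ws_{\beta_j}\Sigma$ has type $j$. Collapsing the edges of type $j$ is a signed fibration, since it is induced by the $j$-th $\PP^1$-fibration of $\Fl$. By Theorem \ref{thm:main}, it is also induced by a smooth $\PP^1$-fibration $\varphi_j$ of $F$.

The linear relations between the classes of the edges, and the degrees of $c_1$ on them, depend only on the graph. So, as for $\Fl$, the cone of curves of $F$ is simplicial with one extremal ray for each type, and $c_1$ is positive on it. Thus $F$ is Fano and its elementary contractions are the $\varphi_j$. The main theorem of \cite{OSWW} states that a Fano manifold all of whose elementary contractions are smooth $\PP^1$-fibrations is the full flag manifold of a semisimple group. The Cartan matrix of this group consists of the degrees of the relative tangent bundles of the $\varphi_i$ on the fibers of the $\varphi_j$. These can be read off from the graph.

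We may therefore identify $F$ with $\Fl$ in such a way that $\varphi_j$ is the $j$-th fibration, $\TT$ acts through $H$, and the vertex $\Sigma$ is the fixed point of the same name. The weight of the fiber of $\varphi_j$ at $\Sigma$ shows that $\beta_j$ pulls back to $\rho(\beta_j)$, so the action is that of $\Fl(\rho)$. The induced permutation of the vertices fixes $\Sigma$ and preserves the edges of each type. Hence it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
If $\pi$ is a flag bundle, then the fibers over the fixed points of $Y$ are isomorphic to $\Fl$ by Lemma \ref{lem:rigid}. As $H^1(\Fl,T\Fl)=0$, the map $\varphi$ is trivial over a neighborhood of each fixed point. The $\TT$-translates of these neighborhoods cover $Y$.

Conversely, suppose that $\varphi$ is a bundle with fiber $\Fl$, and identify the fiber over each $b$ with some $\Fl(\rho_b)$. The connected centralizer of the image of $\TT$ in $G$ is $H$. So any two such identifications differ by an automorphism normalizing $H$, that is, by some $\dot\psi$. After conjugating the torus of Proposition \ref{prop:transport} into $H$, that proposition gives the required $\psi_e$.
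\end{proof}

\section{Realizability}\label{sec:real}

Let $\Gamma\to B$ be a flag bundle over a $2$-regular signed GKM graph with vertices $b_1,\dots,b_n$ and $b_{n+1}=b_1$. Let $\alpha_i$ be the label of the edge $e_i$ from $b_i$ to $b_{i+1}$. As in \cite{GKWZ}, we assume that the common kernel $T'\subset\TT$ of the $\alpha_i$ is connected. Equivalently, they span a primitive sublattice $\Lambda_B$ of rank $2$.

If $\Gamma$ is the graph of a K\"ahler GKM manifold, then so is $B$ by Theorem \ref{thm:main}. We may thus assume that $B$ is the graph of a projective toric surface $Y$ with torus $\TT/T'$, that is, of a Delzant polygon. Its inward normals $\lambda_i\in\Hom(\Lambda_B,\Z)$ are given by $\lambda_i(\alpha_i)=0$ and $\lambda_i(\alpha_{i-1})=-1$, with indices modulo $n$.

We choose the identifications in Definition \ref{def:flag} so that $\psi_{e_i}=1$ for $i<n$. Then $\psi=\psi_{e_n}$ is the \emph{twist automorphism}. It is of Type 1 in the sense of \cite{GKWZ} if and only if $\psi\in W$. Put $\rho_i=\rho_{b_i}$ for $i\le n$ and $\rho_{n+1}=\rho_1\circ\psi$. The dual homomorphisms satisfy
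\begin{equation}\label{eq:r}
r_{i+1}(t)=\nu_i(t^{\alpha_i})\,r_i(t),\qquad r_{n+1}=\dot\psi^{-1}r_1\dot\psi
\end{equation}
for certain cocharacters $\nu_i$ of $H$. In particular, all $r_i$ agree on $T'$. The centralizer $L\subset G$ of the torus $r_1(T')$ is connected and reductive, with root system $\Delta_0=\{\beta\in\Delta\mid\rho_i(\beta)\in\Lambda_B\}$, which does not depend on $i$. Since no $\rho_i(\beta)$ is proportional to $\alpha_i$, the sets
\[
\Sigma_i=\{\beta\in\Delta_0\mid\lambda_i(\rho_i(\beta))>0\},\qquad i=1,\dots,n+1,
\]
are positive systems of $\Delta_0$, and $\Sigma_{n+1}=\psi^{-1}\Sigma_1$. Let $P_i\supset H$ be the Borel subgroup of $L$ with roots $\Sigma_i$.

We equip the Weyl group $W_0$ of $L$ with the simple reflections determined by $\Sigma_1$, and write
\[
\Sigma_i=w_i\Sigma_1\quad(w_i\in W_0),\qquad u_i=w_i^{-1}w_{i+1}.
\]
A \emph{word} of the bundle is a concatenation of reduced words for $u_1,\dots,u_n$.

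\begin{defn}
A word $s_1\cdots s_N$ in simple reflections \emph{folds} if there is a sequence $1=v_0,v_1,\dots,v_N=1$ such that, for each $j$, either $v_j=v_{j-1}s_j$, or $v_j=v_{j-1}$ and $v_{j-1}s_j$ is shorter than $v_{j-1}$.
\end{defn}

\begin{theorem}\label{thm:polygon}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is the signed graph of a K\"ahler GKM manifold.
\item $\dot\psi^{-1}\in P_n\cdots P_2P_1$.
\item $\psi\in W$, and one (equivalently, every) word of the bundle folds.
\end{enumerate}
Moreover, if $\psi\in W$, then $\Gamma$ is the signed graph of a Hamiltonian GKM manifold.
\end{theorem}

\begin{proof}
Let $Y_i\cong\C^2$ be the affine chart of $Y$ at $b_i$. The intersection $Y_i\cap Y_{i+1}$ consists of the open orbit and the orbit $O_i$ which is dense in $e_i$. Any other intersection of two or more charts is the open orbit. Fix a point $y$ in the open orbit. For $\chi\in\Lambda_B$, the function $ty\mapsto t^\chi$ is regular on $Y_i\cap Y_{i+1}$ if $\lambda_i(\chi)\ge0$, and it vanishes on $O_i$ if $\lambda_i(\chi)>0$.

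(a)$\Rightarrow$(b). By Theorems \ref{thm:main} and \ref{thm:flag}, the given manifold is an $\Fl$-bundle $\varphi\colon X\to Y$. Lemmas \ref{lem:triv} and \ref{lem:rigid} give equivariant trivializations
\[
\theta_i\colon\varphi^{-1}(Y_i)\longrightarrow Y_i\times\Fl(\rho_i),\qquad i=1,\dots,n,
\]
which induce the chosen identifications of vertices. Put $\theta_{n+1}=\dot\psi^{-1}\theta_1$, which is equivariant for $\rho_{n+1}$ by \eqref{eq:r}. In these trivializations, transport along each of $e_1,\dots,e_n$ is the identity.

Let $\gamma_i\colon Y_i\cap Y_{i+1}\to\Aut(G)$ be the transition function from $\theta_i$ to $\theta_{i+1}$, and put $g_i=\gamma_i(y)$. Then
\begin{equation}\label{eq:cocycle}
\gamma_i(ty)=r_{i+1}(t)\,g_i\,r_i(t)^{-1},\qquad g_n\cdots g_1=\dot\psi^{-1}.
\end{equation}
The horizontal lifts of $e_i$ are constant in both charts. So the values of $\gamma_i$ on $O_i$ fix all $H$-fixed points of $\Fl$, and hence lie in $H$. By connectedness, $g_i\in G$. Taking $t\in T'$ in \eqref{eq:cocycle} gives $g_i\in L$. Now extend $\lambda_i$ to a cocharacter of $\TT$. As $s\to0$, the point $\lambda_i(s)y$ converges to a point of $O_i$. Therefore
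\[
\gamma_i(\lambda_i(s)y)=r_i(\lambda_i(s))\,g_i\,r_i(\lambda_i(s))^{-1}
\]
converges. For an element of $L$, this means that $g_i\in P_i$.

(b)$\Rightarrow$(a). Choose $g_i\in P_i$ with $g_n\cdots g_1=\dot\psi^{-1}$, and define $\gamma_i$ on the open orbit by \eqref{eq:cocycle}. This is well defined because $g_i\in L$. Write $g_i=h\prod_{\beta\in\Sigma_i}x_\beta(c_\beta)$, where $h\in H$ and the $x_\beta$ parametrize the root subgroups. Then
\[
\gamma_i(ty)=\nu_i(t^{\alpha_i})\,h\prod_{\beta\in\Sigma_i}x_\beta\bigl(c_\beta\,t^{\rho_i(\beta)}\bigr).
\]
So $\gamma_i$ extends to $Y_i\cap Y_{i+1}$, with values in $H$ along $O_i$. By \eqref{eq:r}, we have $\dot\psi\gamma_n\cdots\gamma_1=1$ on the open orbit. Thus $\gamma_1,\dots,\gamma_{n-1},\dot\psi\gamma_n$ glue the spaces $Y_i\times\Fl(\rho_i)$ to an equivariant algebraic bundle $X\to Y$. Its relative anticanonical bundle is relatively ample, so $X$ is projective. By construction, its fixed points, weights and edges are those of $\Gamma$.

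(b)$\Leftrightarrow$(c). Both conditions imply $\psi\in W$, so we assume this. By \eqref{eq:r}, $\dot\psi$ centralizes $r_1(T')$. Hence $\psi\in W_0$ and $w_{n+1}=\psi^{-1}$. With $P=P_1$ we have $P_i=w_iPw_i^{-1}$, and so
\[
P_1P_2\cdots P_n\,\dot\psi^{-1}=Pu_1Pu_2\cdots Pu_n .
\]
Therefore (b) says that $1\in Pu_1P\cdots u_nP$. For a simple reflection $s$, the product $PvPsP$ equals $PvsP$ if $vs$ is longer than $v$, and $PvsP\cup PvP$ otherwise. It follows that $Pu_1P\cdots u_nP=Ps_1P\cdots s_NP$ for every word of the bundle. By the same rule, this set contains $P$ if and only if the word folds.

For the last statement we follow the construction in \cite[Section 5]{GKWZ}. Let $K\subset G$ be a maximal compact subgroup containing the compact part of $H$, and take $\dot\psi\in K$. Cover a collar of the boundary of the moment polygon by pieces which contain one vertex each. Over the $i$-th piece, take the trivial principal $K$-bundle with $T$ acting through $r_i$. Glue consecutive bundles by $\nu_i(z_i/|z_i|)$, where $z_i$ is the function $ty\mapsto t^{\alpha_i}$, and compose the last gluing map with $\dot\psi$. Over the interior of the collar, all isotropy groups equal $T\cap T'$. There our equivariant bundle is induced from a principal bundle over an annulus, whose structure group is the centralizer of $r_1(T\cap T')$ in $K$. This group is connected, so the bundle is trivial and extends over the interior of the polygon.

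We obtain an equivariant principal $K$-bundle over $Y$. Regard $\Fl$ as a coadjoint orbit of $K$, and consider the associated $\Fl$-bundle. The coupling form of an invariant connection, plus a large multiple of the symplectic form of $Y$, is an invariant symplectic form on it with signed graph $\Gamma$. The action is Hamiltonian because the total space is simply connected.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}\label{ex:words}
Every word occurs, already for $T=T^2$. Take a Delzant $n$-gon, a root system $\Delta$ with positive system $\Sigma_1$, and arbitrary $u_1,\dots,u_n\in W$. Put $w_i=u_1\cdots u_{i-1}$ and $\psi=w_{n+1}^{-1}$. For $i\le n$, choose $\kappa_i\colon\Z\Delta\to\Z$ positive on $w_i\Sigma_1$, and let $\kappa_{n+1}=\kappa_1\circ\psi$. Define $\rho_2,\dots,\rho_{n+1}$ by
\[
\lambda_{i-1}\circ\rho_i=\kappa_{i-1},\qquad\lambda_i\circ\rho_i=\kappa_i,
\]
and put $\rho_1=\rho_{n+1}\circ\psi^{-1}$. Then $\rho_{i+1}\equiv\rho_i$ modulo $\Z\alpha_i$, and no vertical label is proportional to an adjacent horizontal one. Admissibility of the $\rho_i$ excludes only finitely many hypersurfaces in the space of all $(\kappa_1,\dots,\kappa_n)$. So a general choice defines a flag bundle with $\Delta_0=\Delta$ and with the prescribed $u_i$. It always has a Hamiltonian realization, and it has a K\"ahler realization exactly if its word folds.
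\end{ex}

\begin{ex}
Let $T=T^2$ and $\Delta=A_1$, which is the situation of \cite{GKZ}. The word is $s^N$, where $N$ counts the sign changes of $\lambda_i(\rho_i(\beta))$ for $i=1,\dots,n+1$. Exactly $n-N$ vertices of $\Gamma$ lie in the interior of the moment image. The word folds if and only if $N\ne1$. In \cite{GKZ}, K\"ahler realizations are constructed for even $N$, and the non-K\"ahler examples are those with $N=1$. We see that all remaining twisted bundles, those with $N=3,5,\dots$, have K\"ahler realizations.
\end{ex}

\begin{ex}
Let $\Delta$ be of type $A_2$, $B_2$ or $G_2$, and let $q=3$, $4$ or $6$ be the length of the longest element of $W$. Consider the word of length $N>0$ in which the two simple reflections alternate. None of its first $q$ letters can be skipped, and at least $q$ further letters are needed to return to $1$. Conversely, if $N\ge2q$, we may stay at the longest element until only $q$ letters remain. So the word folds if and only if $N\ge2q$. For instance, with fiber $\mathrm{SU}(3)/T^2$, the lengths $N=4$ and $N=10$ give Hamiltonian GKM manifolds of real dimension $10$ with the same twist automorphism. Only the second graph has a K\"ahler realization.
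\end{ex}

\begin{thebibliography}{99}
\small
\bibitem{BM} D.~Barlet and J.~Magn\'usson, \emph{Complex analytic cycles I}, Springer, 2019.
\bibitem{BB} A.~Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973).
\bibitem{BDP} I.~Biswas, A.~Dey and M.~Poddar, A classification of equivariant principal bundles over nonsingular toric varieties, arXiv:1510.04014.
\bibitem{BCD} L.~Bonavero, C.~Casagrande and S.~Druel, On covering and quasi-unsplit families of curves, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{Brion} M.~Brion, Rational smoothness and fixed points of torus actions, \emph{Transform. Groups} 4 (1999).
\bibitem{Campana} F.~Campana, Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact, \emph{Invent. Math.} 63 (1981).
\bibitem{CL} J.~Carrell and D.~Lieberman, Holomorphic vector fields and Kaehler manifolds, \emph{Invent. Math.} 21 (1973).
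\bibitem{Demazure} M.~Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, \emph{Invent. Math.} 39 (1977).
\bibitem{DW} M.~Donten-Bury and J.~A.~Wi\'sniewski, Graphs with translations and compasses, upgrading algebraic torus action, arXiv:2612.33720.
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GKWZ} O.~Goertsches, P.~Konstantis, N.~Wardenski and L.~Zoller, On GKM fiber bundles and realizability with full flag fibers, arXiv:2504.15662.
\bibitem{GKZrigid} O.~Goertsches, P.~Konstantis and L.~Zoller, GKM manifolds are not rigid, \emph{Algebr. Geom. Topol.} 22 (2022).
\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, Realization of GKM fibrations and new examples of Hamiltonian non-K\"ahler actions, \emph{Compos. Math.} 159 (2023).
\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, \emph{Invent. Math.} 131 (1998).
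\bibitem{GSZ} V.~Guillemin, S.~Sabatini and C.~Zara, Cohomology of GKM fiber bundles, \emph{J. Algebraic Combin.} 35 (2012).
\bibitem{GZ} V.~Guillemin and C.~Zara, 1-skeleta, Betti numbers, and equivariant cohomology, \emph{Duke Math. J.} 107 (2001).
\bibitem{GZ2} V.~Guillemin and C.~Zara, $G$-actions on graphs, \emph{Int. Math. Res. Not.} (2001).
\bibitem{KM} K.~Kaveh and C.~Manon, Toric principal bundles, piecewise linear maps and Tits buildings, arXiv:1806.05613.
\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{OSWW} G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and J.~A.~Wi\'sniewski, Fano manifolds whose elementary contractions are smooth $\PP^1$-fibrations: a geometric characterization of flag varieties, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 17 (2017).
\bibitem{Tolman} S.~Tolman, Examples of non-K\"ahler Hamiltonian torus actions, \emph{Invent. Math.} 131 (1998).
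\bibitem{WW} A.~Weber and J.~A.~Wi\'sniewski, On rigidity of flag varieties, arXiv:1606.02670.
\end{thebibliography}
\end{document}
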